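\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Szemer\'edi's theorem with random differences]{A short proof of the $N^{1-2/k}$ bound for Szemer\'edi's theorem with random differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bri\"et and Castro-Silva showed that $N^{1-2/k}(\log N)^{2k+1}$ random differences, up to a constant factor, suffice for Szemer\'edi's theorem on $k$-term progressions in an abelian group of order~$N$ coprime to $(k-1)!$.
We give a short proof, with a single logarithm, that is the same for even and odd~$k$.
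Apart from Szemer\'edi's theorem itself, its only non-elementary ingredient is the Golden--Thompson inequality.
\end{abstract}

\maketitle

\section{Introduction}

Once $N$ is large, a subset of $[N]$ of fixed positive density must contain an arithmetic progression of any prescribed length.
This is Szemer\'edi's theorem~\cite{Sz}, and it survives severe restrictions on the common difference.
By work of Bergelson and Leibman~\cite{BL}, for instance, the difference may be required to be a perfect square.

Call $D\subseteq[N]$ \emph{$(t,\eps)$-intersective} if each $A\subseteq[N]$ with $|A|\ge\eps N$ contains a progression of length $k=t+1$ whose difference lies in~$D$.
It is natural to ask how small a random set with this property can be.
The \emph{critical size} $m^*_{t,\eps}(N)$ is the smallest~$m$ for which at least half of the $m$-element subsets of~$[N]$ are $(t,\eps)$-intersective.

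For $t=1$ the critical size has order $\log N$~\cite{Bo}, and Frantzikinakis, Lesigne and Wierdl~\cite{FLW16} conjecture the same for every~$t$.
The known upper bounds for $t\ge2$ are powers of~$N$.
The bound $N^{1/2+o(1)}$ for $t=2$ was found in~\cite{Ch,FLW12}.
Bri\"et, Dvir and Gopi~\cite{BDG} reduced the problem to lower bounds for locally decodable codes and deduced the bound $N^{1-1/\lceil k/2\rceil+o(1)}$, of which Bri\"et and Gopi~\cite{BG} gave a direct proof.
Bri\"et and Castro-Silva~\cite{BCS} removed the ceiling by adapting the work of Alrabiah, Guruswami, Kothari and Manohar~\cite{AGKM} on 3-query codes.
Their bound is $O_{k,\eps}\big(N^{1-2/k}(\log N)^{2k+1}\big)$.

The corresponding bound for codes with any odd number of queries was later proved by Basu, Hsieh, Kothari and Lin~\cite{BHKL} and by Janzer and Manohar~\cite{JM}.
Through~\cite{BDG} this gives a second route to the theorem of~\cite{BCS}, and the estimate in~\cite{JM} has only one logarithm.
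Recently Dahia~\cite{Da} obtained the exponent $1-c/\log\log k$ over the integers, by an elementary argument based on arithmetic Kakeya sets.
This is better for large~$k$, but the method cannot go below $N^{1/2}$, so it does not recover the exponent $1-2/k$ for all~$k$.

The purpose of this note is to give a short proof of the following bound.

\begin{theorem}\label{thm:integers}
For all $t\ge2$ and $\eps\in(0,1)$, and all sufficiently large $N$,
\[
m^*_{t,\eps}(N)\ll_{t,\eps} N^{1-\frac{2}{t+1}}\log N .
\]
\end{theorem}

As in~\cite{BCS}, the main statement concerns a finite abelian group~$G$.
Intersective sets and the critical size $m^*_{t,\eps}(G)$ are defined as above, with $G$ in place of~$[N]$.
The next theorem contains the main result of~\cite{BCS}, where the logarithm is raised to the power $2t+3$.

\begin{theorem}\label{thm:main}
For all $t\ge2$ and $\eps\in(0,1)$ there is a constant $C(t,\eps)$ such that
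\[
m^*_{t,\eps}(G)\le C(t,\eps)\,|G|^{1-\frac{2}{t+1}}\log|G|
\]
whenever $G$ is a nontrivial finite abelian group of order coprime to~$t!$.
\end{theorem}

Both earlier routes express a signed count as a quadratic or bilinear form of a large random matrix, and then bound the operator norm of that matrix.
A few very heavy rows spoil this norm and have to be deleted first.
This \emph{pruning} is the critical step.
In~\cite{BCS} it rests on the Kim--Vu inequality~\cite{KV}, and in~\cite{JM} on a hypergraph decomposition and moment estimates.

Our point is that no bound on the operator norms of the summands is needed.
The Golden--Thompson proof of the matrix Khintchine inequality requires control of $\|Mv\|$ only at the vectors~$v$ where the form is evaluated.
Here those vectors have entries $\pm1$, so $\|Mv\|^2$ is a plain second moment, and nothing has to be pruned.
The same inequality lets each matrix depend on the earlier signs, which disposes of the random bipartition used in~\cite{BCS}.
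We also keep the positions in a progression on separate coordinates.
As a result there are no degenerate configurations to discard, no typical set of differences to select, and no distinction between even and odd~$k$.

The outline (symmetrize, square, lift, apply a Khintchine inequality) is that of~\cite{BCS}.
The use of Cauchy--Schwarz, with each progression then divided evenly between rows and columns, comes from~\cite{AGKM}.
Lifting to a tensor power goes back to Kerenidis and de~Wolf~\cite{KdW} and is used in~\cite{BG}.
Our lifted matrices are close relatives of the Kikuchi matrices of Wein, El~Alaoui and Moore~\cite{WEM} and of the operators of Hastings~\cite{Ha}.
The proof of Lemma~\ref{lem:khintchine} is the argument of Ahlswede and Winter~\cite{AW} as refined by Oliveira~\cite{Ol}; see~\cite{Tr} for matrix martingales.
Hsieh, Kothari and Mohanty~\cite{HKM} avoided pruning in a related problem by another device, namely reweighting the rows.

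\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $f\ll g$ means $f\le Cg$ for a constant~$C$ depending only on the subscripts of~$\ll$.
For a tuple $y$ and a set $J$ of indices, $y_J$ is the restriction of $y$ to~$J$.
Functions on a finite set $\Omega$ carry the inner product $\langle u,v\rangle=\E_{X\in\Omega}\,u(X)v(X)$ and its norm $\|\cdot\|$, so that $\pm1$-valued functions are unit vectors.
Matrices are real and act as usual: $(Mv)(X)=\sum_{X'}M(X,X')v(X')$.
Throughout, $\sigma_1,\dots,\sigma_m$ are independent uniform signs.

\subsection{Counting progressions}

For $A\subseteq G$ and $d\in G$, let
\[
\Lambda_d(A)=\E_{x\in G}\prod_{\ell=0}^{t}\one_A(x+\ell d).
\]
Like the earlier proofs, ours starts from the counting form of Szemer\'edi's theorem.
It is a standard consequence of the hypergraph removal lemma~\cite{Gow,NRS,RS}.\footnote{Take $t+1$ copies of $G$, and let $(x_j)_{j\ne\ell}$ be an edge when $\sum_j(\ell-j)x_j\in A$. This $t$-uniform hypergraph has $|G|^{t+1}\E_d\Lambda_d(A)$ simplices. Those with $\sum_jx_j=0$ are edge-disjoint and number $|A||G|^{t-1}\ge\eps|G|^t$, so the removal lemma applies.}

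\begin{theorem}\label{thm:szemeredi}
For all $t\ge2$ and $\eps\in(0,1)$ there is $\delta=\delta(t,\eps)>0$ such that $\E_{d\in G}\Lambda_d(A)\ge\delta$ for every finite abelian group $G$ and every $A\subseteq G$ with $|A|\ge\eps|G|$.
\end{theorem}

\subsection{A matrix inequality}

The Golden--Thompson inequality~\cite{Gol,Th} states that $\tr e^{H+H'}\le\tr(e^He^{H'})$ for symmetric matrices $H$ and~$H'$.
It gives the following form of the matrix Khintchine inequality.

\begin{lemma}\label{lem:khintchine}
Let $\Omega$ be a finite set with $|\Omega|\ge2$, let $\mathcal V$ be a finite set of unit vectors in $\R^\Omega$, and let $K>0$.
Let $M_1,\dots,M_m$ be symmetric matrices indexed by~$\Omega$, where $M_i$ is a function of $\sigma_1,\dots,\sigma_{i-1}$.
If $\|M_iv\|\le K$ always holds for all $i\in[m]$ and $v\in\mathcal V$, then
\[
\E_\sigma\max_{v\in\mathcal V}\sum_{i=1}^m\sigma_i\langle v,M_iv\rangle\le K\sqrt{2m\log|\Omega|}.
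\]
\end{lemma}

\begin{proof}
For $\theta>0$ put $H_j=\sum_{i\le j}\big(\theta\sigma_iM_i-\tfrac12\theta^2M_i^2\big)$.
Condition on $\sigma_1,\dots,\sigma_{j-1}$.
By Golden--Thompson, and since $\cosh x\le e^{x^2/2}$ for all real~$x$,
\[
\E_{\sigma_j}\tr e^{H_j}\le\tr\Big(e^{H_{j-1}}\cosh(\theta M_j)\,e^{-\theta^2M_j^2/2}\Big)\le\tr e^{H_{j-1}}.
\]
Hence $\E\tr e^{H_m}\le\tr e^{H_0}=|\Omega|$.
For $v\in\mathcal V$ we have $\langle v,M_i^2v\rangle=\|M_iv\|^2\le K^2$, and so
\[
\theta\sum_{i=1}^m\sigma_i\langle v,M_iv\rangle-\tfrac12\theta^2K^2m\le\langle v,H_mv\rangle\le\lambda_{\max}(H_m)\le\log\tr e^{H_m}.
\]
By Jensen's inequality, the expectation in the statement is at most $\theta^{-1}\log|\Omega|+\theta K^2m/2$.
Take $\theta=K^{-1}\sqrt{2\log|\Omega|/m}$.
\end{proof}

\section{The main argument}

Fix $t\ge2$ and $\eps\in(0,1)$, put $k=t+1$, and let $\delta$ be given by Theorem~\ref{thm:szemeredi}.
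Let $G$ have order $N\ge3$ coprime to~$t!$.
For an $m$-element set $D=\{d_1,\dots,d_m\}\subseteq G$, define
\[
R(D)=\E_\sigma\max_{A\subseteq G}\frac1m\sum_{i=1}^m\sigma_i\Lambda_{d_i}(A).
\]
We first show that a random set is likely to be intersective if this quantity is small.
We then show that it is small for \emph{every} sufficiently large set~$D$.

\subsection{Passing to random signs}

\begin{lemma}\label{lem:signs}
If $D$ is a uniformly random $m$-element subset of $G$, then
\[
\Pr[D\text{ is not $(t,\eps)$-intersective}]\le\frac2\delta\,\E_D R(D).
\]
\end{lemma}

\begin{proof}
Call a set \emph{bad} if it is not $(t,\eps)$-intersective.
For each bad set~$S$, fix a set $A_S$ of size at least $\eps N$ with $\Lambda_d(A_S)=0$ for all $d\in S$.
For all other $S$, put $A_S=\emptyset$.
Split $D$ into $D^+$ and $D^-$ according to the signs, and take $A=A_{D^-}$.
Then
\[
\sum_{i=1}^m\sigma_i\Lambda_{d_i}(A)=\sum_{d\in D^+}\Lambda_d(A).
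\]
Given $D^-$, the set $D^+$ is a uniformly random subset of $G\setminus D^-$ of size $m-|D^-|$.
If $D^-$ is bad, then $\Lambda_d(A)$ has average at least $\delta$ over $G\setminus D^-$, since it has average at least $\delta$ over $G$ and vanishes on~$D^-$.
Subsets of bad sets are bad, so
\[
m\,\E_DR(D)\ge\delta\,\E\big[|D^+|\,\one\{D^-\text{ is bad}\}\big]
\ge\delta\,\E\big[|D^+|\,\one\{D\text{ is bad}\}\big]
=\frac{\delta m}{2}\Pr[D\text{ is bad}].\qedhere
\]
\end{proof}

\subsection{Squaring the average}

A \emph{sign product} is a function on $G^t$ of the form $F(y)=f_1(y_1)\cdots f_t(y_t)$, where $f_1,\dots,f_t\colon G\to\{-1,1\}$.
For a matrix $B$ indexed by $G^t$ we write $F^\T BF=\sum_{y,z}B(y,z)F(y)F(z)$.
We say that $B$ is \emph{$p$-spread} if
\begin{equation}\label{eq:spread}
\sum_{y:\,y_J=w_J}\ \sum_{z}|B(y,z)|\le p^{|J|}\qquad\text{for all }J\subseteq[t]\text{ and }w\in G^t.
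\end{equation}

\begin{lemma}\label{lem:square}
Let $D=\{d_1,\dots,d_m\}\subseteq G$ have $m\ge N^{1-2/k}$ elements.
Then there are symmetric $N^{-2/k}$-spread matrices $B_1,\dots,B_m$, with $B_i$ a function of $\sigma_1,\dots,\sigma_{i-1}$, such that
\[
R(D)^2\le\frac1m+\frac2m\,\E_\sigma\max_F\sum_{i=1}^m\sigma_i\,F^\T B_iF,
\]
where $F$ ranges over the sign products.
\end{lemma}

\begin{proof}
The average $\frac1m\sum_i\sigma_i\Lambda_{d_i}(A)$ is the value at $f_0=\dots=f_t=\one_A$ of
\[
\E_{x\in G}\,f_0(x)\,\frac1m\sum_{i=1}^m\sigma_iT_i(x),\qquad\text{where}\quad T_i(x)=\prod_{\ell=1}^tf_\ell(x+\ell d_i).
\]
This expression is linear in each $f_\ell$, so its maximum over $[-1,1]$-valued functions is attained at $\pm1$-valued ones.
By Cauchy--Schwarz, in $\sigma$ and in~$x$,
\begin{equation}\label{eq:cs}
R(D)^2\le\E_\sigma\max_F\E_x\Big(\frac1m\sum_{i}\sigma_iT_i(x)\Big)^2
=\frac1m+\frac2{m^2}\,\E_\sigma\max_F\sum_{j<i}\sigma_i\sigma_j\,\E_xT_i(x)T_j(x).
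\end{equation}

Put $r=\lfloor k/2\rfloor$, and splice two progressions with a common starting point into the tuple
\[
P_{ij}(x)=\big(x+d_i,\ \dots,\ x+rd_i,\ \ x+(r+1)d_j,\ \dots,\ x+td_j\big)\in G^t.
\]
The $\ell$-th entries of $P_{ij}(x)$ and $P_{ji}(x)$ are $x+\ell d_i$ and $x+\ell d_j$ in some order.
Therefore $T_i(x)T_j(x)=F(P_{ij}(x))\,F(P_{ji}(x))$.
Let $E[y,z]$ be the matrix with a $1$ in position $(y,z)$ and zeros elsewhere, and set
\[
B_i=\frac1{2mN}\sum_{j<i}\sigma_j\sum_{x\in G}\Big(E\big[P_{ij}(x),P_{ji}(x)\big]+E\big[P_{ji}(x),P_{ij}(x)\big]\Big).
\]
Then $F^\T B_iF=\frac1m\sum_{j<i}\sigma_j\,\E_xT_i(x)T_j(x)$, so~\eqref{eq:cs} is the claimed inequality.

It remains to check~\eqref{eq:spread}.
Fix $i$, $J$ and $w$.
It is enough to show that at most $mN\cdot N^{-2|J|/k}$ pairs $(j,x)$ satisfy $P_{ij}(x)_J=w_J$, and likewise for $P_{ji}(x)$.
The following count applies to both.
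\begin{itemize}
\item If $J=\emptyset$, there are at most $mN$ pairs.
\item If $1\le|J|\le k/2$, then $j$ and any one entry determine~$x$.
So there are at most $m\le mN\cdot N^{-2|J|/k}$ pairs.
\item If $|J|>k/2$, then $J$ meets both $\{1,\dots,r\}$ and $\{r+1,\dots,t\}$, as neither has more than $k/2$ elements.
Thus $x+\ell d_i$ and $x+\ell'd_j$ are prescribed for some fixed $\ell,\ell'\in[t]$.
The first determines~$x$.
The second then determines $d_j$, because $\ell'$ is coprime to~$N$, and hence determines~$j$.
So there is at most one pair, and $1\le mN\cdot N^{-2(k-1)/k}\le mN\cdot N^{-2|J|/k}$ by the assumption on~$m$.\qedhere
\end{itemize}
\end{proof}

\subsection{Lifting to a tensor power}

Let $s$ be a positive integer and let $\Omega=G^{t\times s}$ be the set of $t\times s$ arrays with entries in~$G$.
To a sign product $F$ we associate the unit vector
\[
v_F(X)=\prod_{\ell=1}^t\prod_{b=1}^sf_\ell(X_{\ell,b}),\qquad X\in\Omega.
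\]

\begin{lemma}\label{lem:lift}
Let $B$ be a symmetric $p$-spread matrix, and suppose that $s\ge pN$.
Then there is a symmetric matrix $M$ indexed by~$\Omega$ such that, for every sign product~$F$,
\[
\langle v_F,Mv_F\rangle=F^\T BF\qquad\text{and}\qquad\|Mv_F\|^2\le2^t.
\]
\end{lemma}

\begin{proof}
Each $a\in[s]^t$ selects one entry from every row of an array~$X$, giving a tuple $X_a=(X_{1,a_1},\dots,X_{t,a_t})\in G^t$.
Put $M_a(X,X')=N^tB(X_a,X'_a)$ if $X$ and $X'$ agree outside the selected positions, and $M_a(X,X')=0$ otherwise.
Let $M=\E_{a\in[s]^t}M_a$, which is symmetric.

Write $v=v_F$.
If $X$ and $X'$ agree outside the positions selected by~$a$, then $v(X')=v(X)F(X_a)F(X'_a)$.
Hence
\[
(Mv)(X)=v(X)\,\E_a\,g(X_a),\qquad\text{where}\quad g(y)=N^t\sum_zB(y,z)F(y)F(z).
\]
For uniform $X$ the tuple $X_a$ is uniform on $G^t$, so $\langle v,Mv\rangle=\E_y\,g(y)=F^\T BF$.

The set $\{y:y_J=w_J\}$ has $N^{t-|J|}$ elements, so by~\eqref{eq:spread} the average of $|g|$ over it is at most $(pN)^{|J|}\le s^{|J|}$.
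In particular $\E_y|g(y)|\le1$.
Given $a,a'\in[s]^t$, let $J(a,a')=\{\ell:a_\ell=a'_\ell\}$.
Conditioned on $X_a=w$, the tuple $X_{a'}$ is uniform on $\{y:y_J=w_J\}$ with $J=J(a,a')$.
It follows that
\[
\|Mv\|^2=\E_{a,a'}\E_X\,g(X_a)g(X_{a'})\le\E_{a,a'}\,s^{|J(a,a')|}=\Big(\frac1s\cdot s+1-\frac1s\Big)^t\le2^t.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\lceil N^{1-2/k}\rceil$, and let $D\subseteq G$ be any set of size $m\ge s$.
Lift the matrices $B_i$ of Lemma~\ref{lem:square} to matrices $M_i$ by Lemma~\ref{lem:lift}.
Then apply Lemma~\ref{lem:khintchine} to the vectors $v_F$, with $K=2^{t/2}$ and $\log|\Omega|=ts\log N$.
This gives
\begin{equation}\label{eq:final}
R(D)^2\le\frac1m+\frac2m\sqrt{2^{t+1}\,m\,ts\log N}\ll_t\Big(\frac{s\log N}{m}\Big)^{1/2}.
\end{equation}
Take $m=\lceil Cs\log N\rceil$, with $C=C(t,\eps)\geq 1$ so large that~\eqref{eq:final} gives $R(D)\le\delta/8$.
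Suppose first that $m\le N/4$.
By Lemma~\ref{lem:signs}, a random $m$-element set fails to be $(t,\eps)$-intersective with probability at most~$1/4$.
It contains $0$ with probability $m/N\le1/4$.
So with probability at least $1/2$ it is intersective and consists of nonzero differences.
The case $m>N/4$ occurs only for $N$ bounded in terms of $t$ and~$\eps$, and is covered by the trivial bound $m^*_{t,\eps}(G)\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Let $N$ be large and choose a prime $q$ with $2N<q<4N$.
By the proof above, for some $m\ll_{t,\eps}N^{1-2/k}\log N$, a random $m$-element set $D\subseteq\Z/q\Z$ is $(t,\eps/4)$-intersective and omits~$0$ with probability at least~$1/2$.
Since $q>2N$, a progression modulo~$q$ that lies in $[N]$ is a progression of integers.
So in this event the set $D'$ of those $d\in[N]$ for which $d$ or $-d$ lies in $D$ modulo~$q$ is $(t,\eps)$-intersective in~$[N]$.
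We have $|D'|\le m$, and the distribution of $D'$ is invariant under permutations of~$[N]$.
Adding random elements therefore extends $D'$ to a uniformly random $m$-element subset of~$[N]$.
\end{proof}

\section{Discussion}

We close with three comments on the scope of the argument.

\begin{itemize}
\item For odd $k$ the proof has a little slack, because both parts of $P_{ij}(x)$ have only $(k-1)/2$ entries.
The count in Lemma~\ref{lem:square} then shows that $B_i$ is $p$-spread as soon as $p\le1$, $Np^{(k-1)/2}\ge1$ and $mNp^{k-1}\ge1$.
For large $N$ we may take $p=N^{-2/k}(\log N)^{-1/k}$, $s=\lceil pN\rceil$ and $m=\lceil Cs\log N\rceil$.
So for odd $k$, the factor $\log|G|$ in Theorem~\ref{thm:main} can be lowered to $(\log|G|)^{1-1/k}$.

\item The bound~\eqref{eq:final} uses two properties of progressions.
A progression with a given difference is determined by any one of its terms, and two terms in known positions determine the difference.
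The second property has no counterpart for a general locally decodable code, where the same pair of queries may serve many message bits.
We therefore do not reprove the coding bounds of~\cite{BHKL,JM}.

\item The randomness of $D$ enters only through Lemma~\ref{lem:signs}, and the exponent $1-2/k$ is far from the conjectured truth.
Dahia's theorem~\cite{Da} shows that, over the integers and for large~$k$, further additive structure can be exploited to beat it.
It would be interesting to know whether such structure can be built into the lifting of Lemma~\ref{lem:lift} so as to give an improvement for small~$k$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AW} R.~Ahlswede and A.~Winter, \emph{Strong converse for identification via quantum channels}, IEEE Trans. Inform. Theory \textbf{48} (2002), 569--579.

\bibitem{AGKM} O.~Alrabiah, V.~Guruswami, P.~K. Kothari and P.~Manohar, \emph{A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation}, STOC 2023, 1438--1448.

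\bibitem{BHKL} A.~Basu, J.-T. Hsieh, P.~K. Kothari and A.~D. Lin, \emph{Improved lower bounds for all odd-query locally decodable codes}, arXiv:2411.14361.

\bibitem{BL} V.~Bergelson and A.~Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{Bo} J.~Bourgain, \emph{Ruzsa's problem on sets of recurrence}, Israel J. Math. \textbf{59} (1987), 150--166.

\bibitem{BCS} J.~Bri\"et and D.~Castro-Silva, \emph{On the threshold for Szemer\'edi's theorem with random differences}, Electron. J. Combin. \textbf{31} (2024), no.~4.

\bibitem{BDG} J.~Bri\"et, Z.~Dvir and S.~Gopi, \emph{Outlaw distributions and locally decodable codes}, Theory Comput. \textbf{15} (2019), Paper No.~12.

\bibitem{BG} J.~Bri\"et and S.~Gopi, \emph{Gaussian width bounds with applications to arithmetic progressions in random settings}, Int. Math. Res. Not. IMRN (2020), no.~22, 8673--8696.

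\bibitem{Ch} M.~Christ, \emph{On random multilinear operator inequalities}, arXiv:1108.5655.

\bibitem{Da} G.~Dahia, \emph{Szemer\'edi's theorem with random differences and arithmetic Kakeya}, arXiv:2610.18859.

\bibitem{FLW12} N.~Frantzikinakis, E.~Lesigne and M.~Wierdl, \emph{Random sequences and pointwise convergence of multiple ergodic averages}, Indiana Univ. Math. J. \textbf{61} (2012), 585--617.

\bibitem{FLW16} N.~Frantzikinakis, E.~Lesigne and M.~Wierdl, \emph{Random differences in Szemer\'edi's theorem and related results}, J. Anal. Math. \textbf{130} (2016), 91--133.

\bibitem{Gol} S.~Golden, \emph{Lower bounds for the Helmholtz function}, Phys. Rev. \textbf{137} (1965), B1127--B1128.

\bibitem{Gow} W.~T. Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. \textbf{166} (2007), 897--946.

\bibitem{Ha} M.~B. Hastings, \emph{Classical and quantum algorithms for tensor principal component analysis}, Quantum \textbf{4} (2020), 237.

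\bibitem{HKM} J.-T. Hsieh, P.~K. Kothari and S.~Mohanty, \emph{A simple and sharper proof of the hypergraph Moore bound}, SODA 2023.

\bibitem{JM} O.~Janzer and P.~Manohar, \emph{A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite Kikuchi graphs}, arXiv:2411.14276.

\bibitem{KdW} I.~Kerenidis and R.~de~Wolf, \emph{Exponential lower bound for 2-query locally decodable codes via a quantum argument}, J. Comput. System Sci. \textbf{69} (2004), 395--420.

\bibitem{KV} J.~H. Kim and V.~H. Vu, \emph{Concentration of multivariate polynomials and its applications}, Combinatorica \textbf{20} (2000), 417--434.

\bibitem{NRS} B.~Nagle, V.~R\"odl and M.~Schacht, \emph{The counting lemma for regular $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{28} (2006), 113--179.

\bibitem{Ol} R.~I. Oliveira, \emph{Sums of random Hermitian matrices and an inequality by Rudelson}, Electron. Commun. Probab. \textbf{15} (2010), 203--212.

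\bibitem{RS} V.~R\"odl and J.~Skokan, \emph{Regularity lemma for $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{25} (2004), 1--42.

\bibitem{Sz} E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\bibitem{Th} C.~J. Thompson, \emph{Inequality with applications in statistical mechanics}, J. Math. Phys. \textbf{6} (1965), 1812--1813.

\bibitem{Tr} J.~A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. \textbf{16} (2011), 262--270.

\bibitem{WEM} A.~S. Wein, A.~El~Alaoui and C.~Moore, \emph{The Kikuchi hierarchy and tensor PCA}, FOCS 2019.

\end{thebibliography}

\end{document}
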